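\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\noin}{\noindent}
\newcommand{\kay}{{\mathbb{K}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\tr}{{\rm{tr}}}
\newcommand{\Hom}{{\rm{Hom}}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}}

\begin{document}

\title{A short proof of generic semisimplicity for
deformations of the subgroup category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\small
\begin{abstract}
\noin Barker and \"{O}\u{g}\"{u}t proved that their deformation of
the subgroup category is locally semisimple when its parameters are
algebraically independent. We give a short elementary proof. At one
value of the parameters, the algebra is an algebra of matrices closed
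under conjugate transposition, so its discriminant is a non-zero
polynomial. The same argument answers their question about the
subcharacter category.

\smallskip
\noin 2020 {\it Mathematics Subject Classification:}
Primary 19A22, Secondary 16B50.

\smallskip
\noin {\it Keywords:} subgroup category, generic semisimplicity,
discriminant, incidence matrix, subcharacter.
\end{abstract}

\section{Introduction}

The category to be discussed takes only a few lines to define. Fix a
non-empty set $\cK$ of finite groups, and let $F$, $G$, $H$ stand for
members of $\cK$. An element of $F {\times} G$ will be written as
$f {\times} g$. In the {\bf subgroup category} on $\cK$, the set
$\cS(F, G)$ of morphisms $F \leftarrow G$ consists of the subgroups
of $F {\times} G$. Morphisms $U \in \cS(F, G)$ and $V \in \cS(G, H)$
compose as relations do, giving the {\bf star product}
$$U * V = \{ f {\times} h : f {\times} g \in U \mbox{ and }
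  g {\times} h \in V \mbox{ for some } g \in G \} \; .$$

Fix also a field $\kay$ of characteristic zero and a function $\ell$
from the positive integers to $\kay^\times$ such that
$\ell(mn) = \ell(m) \ell(n)$ for all $m$ and $n$. From these data,
Barker--\"{O}\u{g}\"{u}t \cite{BO24} construct a twisted category
algebra $\Lambda$ over $\kay$, which we shall recall in Section 2.
Let $\Pi_\cK$ be the set of primes dividing the order of some member
of $\cK$. One says that $\ell$ is {\bf algebraically independent}
with respect to $\cK$ when the family $(\ell(q) : q \in \Pi_\cK)$ is
algebraically independent over $\QQ$. In Section 3, we shall reprove
their main result \cite[1.1]{BO24}.

\begin{thm}
\label{1.1} {\rm (Barker--\"{O}\u{g}\"{u}t.)}
The algebra $\Lambda$ is locally semisimple for every $\ell$ that is
algebraically independent with respect to $\cK$.
\end{thm}

The original proof classifies the simple $\Lambda$-modules, changes
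basis by M\"{o}bius inversion, and applies product formulas of
Boltje--Danz \cite{BD13}. An induction on projective covers then
reduces the theorem to a degree estimate for some matrices indexed by
group epimorphisms. The theorem can also be deduced from earlier work
of Knop \cite{Kno07} on tensor envelopes of regular categories,
applied to finite groups. That route needs his semisimplicity theorem
for exact Mal'cev categories together with his criterion, in terms of
M\"{o}bius functions, for the vanishing of the tensor radical. Both
routes yield information about simple modules which we shall not be
seeking.

Our argument examines just one value of the parameters. When $\cK$ is
finite, the discriminant of $\Lambda$ is a polynomial in the
$\ell(q)$, and it suffices to find a point where that polynomial does
not vanish. We take $\ell(n) = n^d$ with $d$ large. Each morphism $U$
is then represented by the incidence matrix of the relation $U^d$,
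and these matrices are linearly independent and permuted by
transposition. The only group theory needed is that a coset of a
subgroup has the same size as the subgroup.

The ingredients have precedents. Deducing generic semisimplicity from
a faithful action on a tensor space is a standard device for Brauer
algebras and partition algebras; for the latter, see Halverson--Ram
\cite{HR05}. Representing relations by incidence matrices is an
instance of the construction in Knop \cite[Section 9]{Kno07}, his
uniform functor being taken to send $G$ to $G^d$. A version with
infinite tuples appears in Snowden \cite{Sno24}. The functions
$\ell(n) = n^d$ already occur in \cite[8.7]{BO24}, where Hall's count
of generating tuples \cite{Hal36} is used to show that one particular
simple module is projective. Our contribution is the observation that
these matrices suffice for the whole theorem, with no analysis of
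modules or subgroup lattices.

At the end of \cite{BO20}, Barker and \"{O}\u{g}\"{u}t ask whether
Theorem \ref{1.1} extends to the algebra $\Lambda^A$ obtained by
equipping each subgroup with a homomorphism to an abelian group $A$.
\"{O}\u{g}\"{u}t \cite{Ogu21} treated a group of prime order, under a
hypothesis on $A$. In Section 4, which is not needed for Theorem
\ref{1.1}, we shall obtain the following answer by inserting roots of
unity into the matrices.

\begin{thm}
\label{1.2}
Let $A$ be an abelian group having only finitely many elements of
each finite order. Then $\Lambda^A$ is locally semisimple for every
$\ell$ that is algebraically independent with respect to $\cK$.
\end{thm}

\section{The twisted category algebra and the trace form}

This section recalls the definitions and two classical facts about
traces.

Every morphism is understood to carry its domain and codomain with
it. For $U \in \cS(F, G)$ and $V \in \cS(G, H)$, consider the subgroup
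$$N(U, V) = \{ g \in G : 1 {\times} g \in U, \;
  g {\times} 1 \in V \} \; .$$
The algebra $\Lambda = \Lambda_\cK$ has a $\kay$-basis $(s_U)$
indexed by all the morphisms, with multiplication
$$s_U s_V = \ell(|N(U, V)|) \, s_{U * V}$$
when $U$ and $V$ are composable, and $s_U s_V = 0$ otherwise.
Associativity comes from an identity of Boltje--Danz
\cite[3.5]{BD13}, which we shall recover in passing in Section 3. Put
$\Delta(G) = \{ g {\times} g : g \in G \}$. When $\cK$ is finite,
$\Lambda$ is finite-dimensional and has unity element
$\sum_{G \in \cK} s_{\Delta(G)}$.

A ring $R$ is called {\bf locally semisimple} when every finite
subset lies in $eRe$ for some idempotent $e$, and $eRe$ is semisimple
for every idempotent $e$.

\begin{rem}
\label{2.1}
If $\Lambda_\cL$ is semisimple for every non-empty finite
$\cL \subseteq \cK$, then $\Lambda$ is locally semisimple.
\end{rem}

\begin{proof}
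Any finite subset of $\Lambda$ lies in such a $\Lambda_\cL$, and
$\Lambda_\cL = e_\cL \Lambda e_\cL$ where $e_\cL$ is the unity
element of $\Lambda_\cL$. For an idempotent $e \in \Lambda_\cL$, the
ring $e \Lambda e = e \Lambda_\cL e$ is a corner of a semisimple
ring, hence semisimple.
\end{proof}

Let $\cA$ be a finite-dimensional unital algebra over a field. Write
$L_x$ for left multiplication by $x$ on $\cA$. The {\bf trace form}
of $\cA$ is the bilinear form $\tr(L_x L_y)$. The {\bf discriminant}
of $\cA$ with respect to a basis $(b_i)$ is
$\det(\tr(L_{b_i} L_{b_j}))$. It is non-zero precisely when the trace
form is non-degenerate. The matrix entries of the $L_{b_i}$ are the
structure constants of $\cA$, so the discriminant is a polynomial in
the structure constants, with integer coefficients that depend only
on the dimension.

\begin{lem}
\label{2.2}
Let $\cA$ be as above.

\noin {\bf (1)} If the trace form is non-degenerate, then $\cA$ is
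semisimple.

\noin {\bf (2)} If $\cA$ is a $\CC$-algebra of complex square
matrices, closed under taking the conjugate transpose $x^\dagger$,
then the trace form is non-degenerate.
\end{lem}

\begin{proof}
Let $x$ belong to the Jacobson radical. For all $y \in \cA$, the
element $xy$ is nilpotent, so $\tr(L_x L_y) = \tr(L_{xy}) = 0$. Part
(1) follows. In part (2), give $\cA$ the hermitian inner product
$\langle y, z \rangle = \tr(y^\dagger z)$. Since
$\langle xy, z \rangle = \langle y, x^\dagger z \rangle$, the adjoint
of $L_x$ is $L_{x^\dagger}$. If $x \neq 0$, then $L_x \neq 0$, hence
$\tr(L_{x^\dagger} L_x) > 0$.
\end{proof}

\section{Semisimplicity and incidence matrices}

One more lemma will bring us to Theorem \ref{1.1}.

Suppose $\cK$ is finite. Choose an integer $d$ such that
$d \geq |F {\times} G|$ for all $F, G \in \cK$. Let $X$ be the
disjoint union of the sets $G^d$ for $G \in \cK$. For
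$U \in \cS(F, G)$, we define the {\bf incidence matrix} $m_U$ to be
the complex matrix, with rows and columns indexed by $X$, which has
entry $1$ at $({\bf f}, {\bf g})$ when
$${\bf f} = (f_1, \ldots, f_d) \in F^d \; , \qquad
  {\bf g} = (g_1, \ldots, g_d) \in G^d \; , \qquad
  f_i {\times} g_i \in U \mbox{ for all } i \; ,$$
and has entry $0$ everywhere else.

\begin{lem}
\label{3.1}
The incidence matrices have the following properties.

\noin {\bf (1)} We have $m_U m_V = |N(U, V)|^d \, m_{U * V}$ when $U$
and $V$ are composable, and $m_U m_V = 0$ otherwise.

\noin {\bf (2)} They are linearly independent.

\noin {\bf (3)} They are permuted by conjugate transposition.
\end{lem}

\begin{proof}
The non-composable case of part (1) is clear. Let $U \in \cS(F, G)$
and $V \in \cS(G, H)$. For $f \in F$ and $h \in H$, the set
$$\{ g \in G : f {\times} g \in U, \; g {\times} h \in V \}$$
is non-empty if and only if $f {\times} h \in U * V$. If $g$ belongs
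to it, then $gn$ belongs to it if and only if $1 {\times} n \in U$
and $n {\times} 1 \in V$, so the set is the coset $g N(U, V)$. For
${\bf f} \in F^d$ and ${\bf h} \in H^d$, the
$({\bf f}, {\bf h})$-entry of $m_U m_V$ is the product of the sizes
of these sets for the $d$ pairs $f_i {\times} h_i$. That gives part
(1).

Consider a linear combination $\sum_V a_V m_V$ whose coefficients are
not all zero. Among the morphisms with non-zero coefficient, take one
of largest order, say $U \in \cS(F, G)$. As $d \geq |U|$, there exist
${\bf f} \in F^d$ and ${\bf g} \in G^d$ such that
$U = \{ f_1 {\times} g_1, \ldots, f_d {\times} g_d \}$. The
$({\bf f}, {\bf g})$-entry of $m_V$ vanishes unless
$U \leq V \in \cS(F, G)$. So the $({\bf f}, {\bf g})$-entry of the
linear combination is $a_U \neq 0$. That gives part (2).

Finally, $m_U^\dagger = m_{U^\circ}$ where
$U^\circ = \{ g {\times} f : f {\times} g \in U \} \in \cS(G, F)$.
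\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}]
The hypothesis on $\ell$ passes to subsets of $\cK$, so Remark
\ref{2.1} lets us take $\cK$ to be finite. Each structure constant
for the basis $(s_U)$ is either zero or a monomial in the $\ell(q)$
whose exponents do not depend on $\kay$ or $\ell$. Hence there is a
polynomial $D \in \ZZ[t_q : q \in \Pi_\cK]$ such that, for every
choice of $\kay$ and $\ell$, the discriminant of $\Lambda$ is the
value of $D$ at $t_q = \ell(q)$.

First choose $\kay = \CC$ and $\ell(n) = n^d$. By Lemma \ref{3.1},
sending $s_U$ to $m_U$ identifies $\Lambda$ with an algebra of
matrices closed under conjugate transposition. By part (2) of Lemma
\ref{2.2}, $D$ does not vanish at $t_q = q^d$. So $D$ is not the zero
polynomial.

Now let $\kay$ and $\ell$ be as in the theorem. Being algebraically
independent, the $\ell(q)$ cannot be a zero of $D$. By part (1) of
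Lemma \ref{2.2}, $\Lambda$ is semisimple.
\end{proof}

Even the associativity of $\Lambda$ need not be quoted. Lemma
\ref{3.1} makes no reference to $\Lambda$. For composable $U$, $V$,
$W$, expanding $(m_U m_V) m_W = m_U (m_V m_W)$ and taking $d$-th
roots of the coefficients gives
$$|N(U, V)| \, |N(U * V, W)| = |N(U, V * W)| \, |N(V, W)| \; .$$
Applying $\ell$, we obtain $(s_U s_V) s_W = s_U (s_V s_W)$.

The proof also gives somewhat more than was stated. For finite $\cK$
and any $\kay$ of characteristic zero, $\Lambda$ is semisimple at
every point off the hypersurface $D = 0$. Those points include
$\ell(n) = n^d$ for all integers $d \geq \max_{G \in \cK} |G|^2$.

\section{Deformation of the subcharacter category}

We now adapt the argument to prove Theorem \ref{1.2}.

Let $A$ be a multiplicative abelian group. The following definitions
are from \cite[Section 4]{BO20}. A {\bf subcharacter} of
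$F {\times} G$ is a pair $(U, \mu)$ where $U \in \cS(F, G)$ and
$\mu : A \leftarrow U$ is a homomorphism. Given also a subcharacter
$(V, \nu)$ of $G {\times} H$, define a homomorphism
$\kappa : A \leftarrow N(U, V)$ by
$\kappa(n) = \mu(1 {\times} n) \nu(n {\times} 1)$. When $\kappa$ is
trivial, there is a subcharacter $(U * V, \mu * \nu)$ such that
$$(\mu * \nu)(f {\times} h) = \mu(f {\times} g) \, \nu(g {\times} h)$$
whenever $f {\times} g \in U$ and $g {\times} h \in V$. The algebra
$\Lambda^A$ has a $\kay$-basis $(s_{U, \mu})$ indexed by the
subcharacters, with
$$s_{U, \mu} \, s_{V, \nu} =
  \ell(|N(U, V)|) \, s_{U * V, \mu * \nu}$$
when $U$ and $V$ are composable and $\kappa$ is trivial, all other
products of basis elements being zero.

\begin{proof}[Proof of Theorem \ref{1.2}]
As in Remark \ref{2.1}, we may take $\cK$ to be finite. Every $\mu$
then takes values among the elements of $A$ whose order divides
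$\prod_{G \in \cK} |G|$. By hypothesis, those elements form a finite
subgroup, so we may take $A$ to be finite too. The structure
constants are again zero or monomials in the $\ell(q)$. So the proof
of Theorem \ref{1.1} will apply as soon as we have an analogue of
Lemma \ref{3.1}.

Choose $c$ such that $c \geq |F {\times} G|$ for all $F, G \in \cK$,
and put $d = c + |A|$. Let $\chi_1, \ldots, \chi_c$ all be the
trivial homomorphism $\CC^\times \leftarrow A$, and let
$\chi_{c+1}, \ldots, \chi_d$ list all the homomorphisms
$\CC^\times \leftarrow A$. Define $m_{U, \mu}$ by replacing each
entry $1$ of $m_U$, in position $({\bf f}, {\bf g})$, with
$$\prod_{i=1}^d \chi_i(\mu(f_i {\times} g_i)) \; .$$
Then $m_{U, \mu}^\dagger = m_{U^\circ, \mu^\circ}$ where
$\mu^\circ(g {\times} f) = \mu(f {\times} g)^{-1}$.

The product $m_{U, \mu} m_{V, \nu}$ is zero unless $U$ and $V$ are
composable. When they are, its $({\bf f}, {\bf h})$-entry vanishes
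unless, for each $i$, we can choose $g_i$ with
$f_i {\times} g_i \in U$ and $g_i {\times} h_i \in V$. In that case,
summing over the cosets $g_i N(U, V)$, the entry is
$$\prod_{i=1}^d \Big( \chi_i \big( \mu(f_i {\times} g_i) \,
  \nu(g_i {\times} h_i) \big)
  \sum_{n \in N(U, V)} \chi_i(\kappa(n)) \Big) \; .$$
If $\kappa$ is non-trivial, then some $\chi_i \circ \kappa$ is
non-trivial and its sum vanishes, so $m_{U, \mu} m_{V, \nu} = 0$. If
$\kappa$ is trivial, then
$m_{U, \mu} m_{V, \nu} = |N(U, V)|^d \, m_{U * V, \mu * \nu}$.

It remains to check linear independence. Suppose
$\sum a_{V, \nu} m_{V, \nu} = 0$ non-trivially, and take $U$ of
largest order such that some $a_{U, \mu}$ is non-zero. Consider the
positions $({\bf f}, {\bf g})$ for which the elements
$u_i = f_i {\times} g_i$ satisfy $\{ u_1, \ldots, u_c \} = U$, while
$u_{c+1}, \ldots, u_d$ are arbitrary in $U$. As before, only the
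terms with $V = U$ contribute. Hence
$$\sum_\mu a_{U, \mu} \prod_{i=c+1}^d \chi_i(\mu(u_i)) = 0$$
for all $(u_{c+1}, \ldots, u_d) \in U^{d-c}$. Since the $\chi_i$ with
$i > c$ separate the elements of $A$, the products for distinct $\mu$
are distinct linear characters of $U^{d-c}$. So they are linearly
independent and every $a_{U, \mu}$ is zero, a contradiction.
\end{proof}

Some finiteness hypothesis on $A$ is unavoidable. The elements
$s_{\Delta(G), \mu}$ span a copy of the group algebra of
$\Hom(G, A)$. If that torsion abelian group is infinite, then it has
an infinite ascending chain of finite subgroups. Averaging over them
and taking successive differences yields infinitely many orthogonal
non-zero idempotents in the corner
$s_{\Delta(G), 1} \Lambda^A s_{\Delta(G), 1}$, which therefore cannot
be semisimple.

We close with a consequence for bisets. By \cite[5.1]{BO20}, the
algebra of the $\ell$-deformed $A$-fibred biset category on $\cK$ is
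isomorphic to $\bigoplus_{F, G} e_F \Lambda^A e_G$ for some
idempotents
$e_G \in s_{\Delta(G), 1} \Lambda^A s_{\Delta(G), 1}$. For finite
$\cK$, that is a corner of $\Lambda^A$. So, under the hypotheses of
Theorem \ref{1.2}, the deformed fibred biset category is locally
semisimple as well. The case of trivial $A$ is the result on the
deformed biset category in \cite{BO24}.

\end{document}
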